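# Bound states of spin-orbit coupled cold atoms in an arbitrary potential well: the Dirac delta-function potential is extremal

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Dirac delta-function well is the standard solvable model of a localized spin-orbit coupled atom. Here we prove that it also bounds the spectrum of every other attractive well in one dimension. Among all spin-independent wells with the same spinless binding energy $\varepsilon$, the delta well has the lowest ground level and the highest $n$th level, where $n$ is the number of spin components. This holds for any linear spin-orbit coupling and any uniform Zeeman field. For spin 1/2 we make the bounds explicit by solving the delta well at arbitrary Rabi coupling $\Omega$ and detuning $\Delta$. Its excited state exists exactly when $\Omega^2/(4E_L+\varepsilon)^2+\Delta^2/\varepsilon^2<1$, with $E_L$ the recoil energy, and every other well has an excited state in this region too. At zero detuning the critical Rabi coupling of any well is at least $4E_L+\varepsilon$, with equality only for the delta well. Sharp criteria for stripe bound states follow as well.

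*Keywords*: spin-orbit coupling, cold atoms, delta-function potential, eigenvalue bounds

## 1. Introduction

Spin-orbit (SO) coupling can be imposed on neutral atoms by a pair of Raman lasers [1–3]. It reshapes the lowest band, which may have one or two minima, and gives rise to stripe, separated and zero-momentum phases [4]. The same single-particle Hamiltonian describes a Rashba nanowire in a magnetic field.

Localized states of this system have been studied for particular potentials. Juršėnas and Ruseckas solved the eigenvalue problem of a $\delta$-function potential at zero detuning [5]. Qin, Zheng and Zhou [6] built its bound states from ordinary and oscillating evanescent waves [7]. They found a ground state and sometimes an excited state, and plotted the critical Rabi coupling at which the latter disappears. Qin and Zhou then included detuning numerically [8]. Harmonic and hard-wall confinement have also been treated, and the level splitting depends strongly on the shape [9, 10]. These works leave open what the $\delta$ model implies for a well of another shape.

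In this article we answer that question for all attractive wells and any number $n$ of spin components. We label a well by its binding energy without SO coupling or Zeeman field. At a fixed value of this energy, the lowest $n$ levels of any well lie between the first and $n$th levels of the $\delta$ well. For spin 1/2 we also obtain the $\delta$-well levels in closed form at any detuning. The critical line of [6] then becomes an exact formula and a sharp bound for all wells.

For spinless particles the $\delta$ well is known to be extremal at fixed $\int V\,dx$ [11]. Our comparison uses a different constraint and is two-sided. Weyl matrices, Riccati equations and completion of the square are standard tools [12, 13], and the scalar Green function formula of Davies and Harrell [14] is related in spirit. The new step is to interpolate between two matrix Riccati solutions using the spinless ground state of the well.

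## 2. Model and evanescent modes of free SO-coupled matter wave

With $\hbar=m=1$, we consider a noninteracting $n$-component atom with Hamiltonian

$$H=H_0-V(x),\qquad H_0=\tfrac12(p-A)^2+\tfrac12B, \tag{1}$$

where $p=-i\partial_x$ and $A,B$ are constant Hermitian $n\times n$ matrices. The Raman system is the case

$$n=2,\qquad A=k\sigma_z,\qquad B=\Omega\sigma_x+\Delta\sigma_z, \tag{2}$$

with $k>0$, $\Omega\ge0$ and recoil energy $E_L=k^2/2$. For $\Delta=0$ this is the model of [6].

By a *well* we mean any nonzero $V\ge0$ with $\int V\,dx<\infty$. It may contain $\delta$-functions or be any finite positive measure, and it need not be symmetric or have a single minimum. The operator $H$ is defined by its quadratic form on $H^1(\mathbb R)$, so wave functions are continuous. Its continuum starts at the minimum $E_{\rm th}$ of the lowest free band. We write $E_1(V)\le E_2(V)\le\dots$ for the min-max levels, so that $E_j(V)=E_{\rm th}$ if fewer than $j$ bound states lie below the continuum.

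With $D=\partial_x-iA$, define

$$q_E[\psi]=2\langle\psi|H_0-E|\psi\rangle=\int\left[|D\psi|^2+\psi^\dagger(B-2E)\psi\right]dx . \tag{3}$$

For $E<E_{\rm th}$ this form is positive definite, and the free equation $D^2\psi=(B-2E)\psi$ has no real wave vector. Its $2n$-dimensional solution space therefore splits into evanescent waves decaying at $+\infty$ and those decaying at $-\infty$. For these, integration by parts gives

$$\int_{\pm x>0}\left[|D\psi|^2+\psi^\dagger(B-2E)\psi\right]dx=\mp\,\psi(0)^\dagger D\psi(0). \tag{4}$$

If $\psi(0)=0$, the extension of $\psi$ by zero to the other half-line has $q_E=0$, so $\psi=0$. Each family thus has dimension at most $n$, hence exactly $n$, and is parametrized by $\psi(0)$. By translation invariance the two families obey

$$D\psi=\mp M_\pm\psi,\qquad M_\pm=\Lambda\pm K, \tag{5}$$

with constant matrices $\Lambda(E)$ and $K(E)$. These are Hermitian because (4) is real.

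Substituting (5) in the free equation shows that both $R=K+\Lambda$ and $R=K-\Lambda$ solve the Riccati equation

$$R^2+i[A,R]=B-2E. \tag{6}$$

The difference and the sum of these two equations are

$$K\Lambda+\Lambda K+i[A,\Lambda]=0,\qquad K^2+i[A,K]+\Lambda^2=B-2E. \tag{7}$$

Now let $R(x)=K+s(x)\Lambda$, where $s$ is a real function of bounded variation. The first equation of (7) implies

$$(\psi^\dagger\Lambda\psi)'=-2s\,|\Lambda\psi|^2\qquad\text{whenever }D\psi=-R\psi . \tag{8}$$

The two equations together give $R^2+i[A,R]=B-2E-(1-s^2)\Lambda^2$. We also have, for any $\psi$,

$$2\,\mathrm{Re}\,\psi^\dagger RD\psi=(\psi^\dagger R\psi)'-s'\psi^\dagger\Lambda\psi+\psi^\dagger i[A,R]\psi .$$

Completing the square in (3) therefore yields

$$q_E[\psi]=\int\left\{|D\psi+R\psi|^2+\psi^\dagger\left[s'\Lambda+(1-s^2)\Lambda^2\right]\psi\right\}dx \tag{9}$$

for all $\psi\in H^1$. Jumps of $s$ contribute $\delta$-functions to $s'$.

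The choice $s=\operatorname{sgn}x$ gives

$$2\,\xi^\dagger\Lambda(E)\xi=\min\{q_E[\psi]:\psi(0)=\xi\}. \tag{10}$$

Hence $\Lambda(E)$ is positive definite and strictly decreasing in $E$. It is concave, and so continuous. Its eigenvalues $\lambda_1\le\dots\le\lambda_n$ diverge as $E\to-\infty$, by the elementary inequality $\int(|D\psi|^2+w^2|\psi|^2)\,dx\ge2w|\psi(0)|^2$.

If $\chi e^{ip_0x}$ is a plane wave at the band minimum, with $|\chi|=1$, and $f$ is real, then

$$q_E[f\chi e^{ip_0x}]=\int\left[f'^2+2(E_{\rm th}-E)f^2\right]dx. \tag{11}$$

An exponential $f$ in (10) gives $\lambda_1\le\sqrt{2(E_{\rm th}-E)}$. Thus $\lambda_1\to0$ at the threshold.

For the Raman system these matrices are explicit. Given $\alpha>0$, set

$$\Lambda=\alpha(1+X\sigma_x+Y\sigma_z),\quad K=kX\sigma_y,\quad X=\frac{\Omega}{2(\alpha^2+k^2)},\quad Y=\frac{\Delta}{2\alpha^2}. \tag{12}$$

Using $i[\sigma_z,\sigma_x]=-2\sigma_y$ and $i[\sigma_z,\sigma_y]=2\sigma_x$, one checks that (7) holds at the energy

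$$E=\mathcal E(\alpha)=-\frac{\alpha^2}{2}-\frac{\Omega^2}{8(\alpha^2+k^2)}-\frac{\Delta^2}{8\alpha^2}. \tag{13}$$

Let $\rho(\alpha)=\sqrt{X^2+Y^2}$ and $\alpha_0=\inf\{\alpha>0:\rho(\alpha)<1\}$. Then $\rho<1$ exactly when $\alpha>\alpha_0$.

For $\alpha>\alpha_0$ the matrix $\Lambda$ in (12) is positive. The solutions of $D\psi=-(K\pm\Lambda)\psi$ solve the free equation, and by (8) they decay at $\pm\infty$. They span all solutions, so there is no real wave vector. Hence $\mathcal E(\alpha)<E_{\rm th}$, and (12) gives the matrices of (5).

Since $\mathcal E'=-\alpha(1-\rho^2)$, the energy rises from $-\infty$ as $\alpha$ decreases to $\alpha_0$. In that limit $\lambda_1=\alpha(1-\rho)\to0$, which can happen only at $E_{\rm th}$. So $\alpha\in(\alpha_0,\infty)$ parametrizes all energies below the continuum.

For later use, write $(X,Y)=\rho(\sin\beta,\cos\beta)$. The eigenvectors of $\Lambda$ are $l=(-\sin\frac\beta2,\cos\frac\beta2)^T$ and $u=(\cos\frac\beta2,\sin\frac\beta2)^T$, with eigenvalues $\alpha(1-\rho)$ and $\alpha(1+\rho)$. They satisfy

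$$\begin{aligned}(K-iA)\,l&=ik\cos\beta\;l+ik(1-\rho)\sin\beta\;u,\\(K-iA)\,u&=-ik\cos\beta\;u+ik(1+\rho)\sin\beta\;l.\end{aligned} \tag{14}$$

## 3. Bound states with delta-function potential

For $V=V_0\delta(x)$, a bound state joins the two families (5) at the origin. Continuity and the jump condition $\psi'(0^+)-\psi'(0^-)=-2V_0\psi(0)$ give

$$\psi(x)=e^{(iA-K)x-\Lambda|x|}\,\xi,\qquad \Lambda(E)\,\xi=V_0\,\xi. \tag{15}$$

The $j$th level is thus the unique root of $\lambda_j(E)=V_0$. It exists if and only if $V_0>\lambda_j(E_{\rm th}^-)$, so the ground state always exists.

For the Raman system the levels are $\mathcal E(\alpha)$, where $\alpha>\alpha_0$ solves

$$V_0=\alpha\mp\frac12\sqrt{\frac{\Omega^2\alpha^2}{(\alpha^2+k^2)^2}+\frac{\Delta^2}{\alpha^2}}. \tag{16}$$

The upper sign gives the ground state, with $\xi=l$. The lower sign gives the excited state, with $\xi=u$. The zero-detuning problem was already solved in [5], and in that case (16) is a cubic equation. For example, $k=1$, $\Omega=3$, $\Delta=0$, $V_0=1/4$ gives $\alpha=1$ and $E=-17/16$, the value $-1.0625$ reported in [6].

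At the threshold $\lambda_2\to2\alpha_0$. The excited state therefore exists if and only if $\rho(V_0/2)<1$, that is,

$$\frac{\Omega^2}{(2k^2+\varepsilon)^2}+\frac{\Delta^2}{\varepsilon^2}<1,\qquad \varepsilon=\frac{V_0^2}{2}. \tag{17}$$

The critical line plotted in [6] is thus the parabola $\Omega_c=2k^2+V_0^2/2$. For $k=V_0=1$ and $\Omega=0.2$, the critical detuning is $\frac12\sqrt{1-0.08^2}$, consistent with the value near $0.5$ found in [8].

The tails of a bound state for $x>0$ are combinations of $e^{-\gamma x}$, where $\gamma$ runs over the eigenvalues of $M_+-iA$:

$$\gamma=\alpha\pm\sqrt{(\alpha^2+k^2)X^2+(\alpha Y-ik)^2}. \tag{18}$$

At $\Delta=0$ they oscillate, giving a stripe state, exactly when $\alpha^2+k^2>\Omega^2/4k^2$. Equivalently, $E<E_*=-\Omega^2/8k^2$. Put $c=\Omega/2k^2$. For $c\le1$ every bound state is of stripe type. For $c>1$, equation (16) shows that the ground state is of stripe type exactly when $V_0>k(1-1/c)\sqrt{c^2-1}$.

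For $\Omega>0$ there is no bound state in the continuum at any detuning, which extends the observation of [6]. Let $E_-(p)$ be the lower band and $\chi(p)$ its real unit spinor. For an eigenstate of energy $E$, Fourier transformation shows that $\chi(p)^T\psi(0)/[E_-(p)-E]$ is square integrable. If $E\ge E_{\rm th}$, the denominator has two distinct real zeros or a multiple zero, and the numerator must vanish there accordingly. But $\chi(p)$ turns with nonzero angular velocity through a total angle $\pi/2$. This forces $\psi(0)=0$, and then $\psi=0$.

## 4. Bound states with arbitrary potential well

Let $V$ be any well, and let $n$, $A$ and $B$ be arbitrary. The spinless operator $p^2/2-V$ has a positive ground state $\varphi$, whose energy we write as $-\varepsilon=-\kappa^2/2$. The $\delta$ well with the same binding energy has $V_0=\kappa$. We denote its levels (15) by $E_j^\delta$. We first compare the two wells, and then discuss equality, intermediate levels and stripes.

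In (9) we choose $s=-\varphi'/(\kappa\varphi)$. The integral equation $\kappa\varphi(x)=\int e^{-\kappa|x-y|}\varphi(y)V(y)\,dy$ gives, for almost every $x$,

$$\kappa\varphi(x)\,[1\pm s(x)]=2\int_{\pm(x-y)>0}e^{-\kappa|x-y|}\varphi(y)V(y)\,dy. \tag{19}$$

Hence $|s|\le1$, with strict inequality wherever $V$ has weight on both sides of $x$. The spinless Schrödinger equation reads

$$\kappa s'=2V-\kappa^2(1-s^2). \tag{20}$$

Since $s$ is bounded and $V$ is integrable, $1-s^2$ is integrable. So $s$ has bounded variation and tends to $1$ or $-1$ at each end. Because $\varphi$ is normalizable, $s(\pm\infty)=\pm1$.

Inserting (20) in (9) and subtracting $2\int V|\psi|^2dx$, we obtain the central identity

$$\begin{aligned}2\langle\psi|H-E|\psi\rangle={}&\int|D\psi+R\psi|^2\,dx+\frac2\kappa\int V\,\psi^\dagger(\Lambda-\kappa)\psi\,dx\\&+\int(1-s^2)\,\psi^\dagger\Lambda(\Lambda-\kappa)\psi\,dx .\end{aligned} \tag{21}$$

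The weights $V$ and $1-s^2$ are nonnegative, and $\Lambda>0$. Thus the last two terms both have the sign of $\Lambda-\kappa$ whenever that matrix is semidefinite. This happens at two energies.

(i) At $E=E_1^\delta$ we have $\lambda_1=\kappa$, so $\Lambda\ge\kappa$. Every term in (21) is nonnegative, and $H\ge E_1^\delta$.

(ii) At $E=E_n^\delta<E_{\rm th}$ we have $\lambda_n=\kappa$, so $\Lambda\le\kappa$. The solutions of $D\psi=-R\psi$ form an $n$-dimensional space. By (8) and $s(\pm\infty)=\pm1$, they all decay exponentially at both ends, so they belong to $H^1$. On this space the first term of (21) vanishes and the other two are nonpositive. The min-max principle gives $E_n(V)\le E_n^\delta$. If $E_n^\delta=E_{\rm th}$, this inequality is automatic.

In addition, the trial function (11) with $f=\varphi$ gives $E_1(V)\le E_{\rm th}-\varepsilon$. We have proved the main result.

*For any Hermitian $A,B$ and every well with spinless binding energy $\varepsilon$,*

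$$E_1^\delta\le E_1(V)\le\dots\le E_n(V)\le E_n^\delta,\qquad E_1(V)\le E_{\rm th}-\varepsilon. \tag{22}$$

*In particular, if the $\delta$ well has $n$ bound states, every such well has at least $n$, and the splitting $E_n-E_1$ is largest for the $\delta$ well.*

Integrating (20) gives $\kappa\le\int V\,dx$. The lower bound in (22) is therefore stronger than a comparison with the $\delta$ well of the same total strength.

For the Raman system with $\Omega>0$, the $\delta$ well is the only extremal well. Suppose that $V$ is not concentrated at one point. Then $|s|<1$ on some open interval $I$.

Assume that $E_1(V)=E_1^\delta$, or that $E_2(V)=E_2^\delta<E_{\rm th}$. Then all three terms of (21) vanish for some nonzero $\psi$. In the first case $\psi$ is the ground state. In the second it is one of the trial functions in (ii), since otherwise the form would be negative definite on their span.

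This $\psi$ solves $D\psi=-R\psi$, so it never vanishes, and it obeys $\Lambda\psi=\kappa\psi$ on $I$. It is therefore proportional to $l$ throughout $I$, or to $u$ throughout $I$. The equation $\psi'=-(K-iA+s\Lambda)\psi$ then makes that spinor an eigenvector of $K-iA$. This contradicts (14), because $0<\rho<1$ and $\sin\beta\ne0$.

The remaining bounds in (22) for spin 1/2 are also sharp. For a square well, $E_1\ge E_{\rm th}-\max V$, and at fixed $\varepsilon$ the depth tends to $\varepsilon$ as the width grows. For two equal $\delta$ wells moved far apart at fixed $\varepsilon$, each strength tends to $\kappa$. Two translates of the ground state (15) then show that $E_2\to E_1^\delta$. Table 1 collects the resulting ranges.

**Table 1.** Ranges of the spin-1/2 levels over all wells with spinless binding energy $\varepsilon$. The values $E_{1,2}^\delta$ are given by (13) and (16) with $V_0=\sqrt{2\varepsilon}$.

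| Quantity | Infimum | Supremum |
|---|---|---|
| $E_1$ | $E_1^\delta$ ($\delta$ well) | $E_{\rm th}-\varepsilon$ (wide square well) |
| $E_2$ | $E_1^\delta$ (two distant $\delta$ wells) | $E_2^\delta$ ($\delta$ well) |
| $E_2-E_1$ | $0$ (two distant $\delta$ wells) | $E_2^\delta-E_1^\delta$ ($\delta$ well) |

For higher spin, (21) also controls the intermediate levels. Fix $E<E_{\rm th}$. Let $r_1\le\dots\le r_n$ be the decay rates of the free evanescent waves, that is, the real parts of the eigenvalues of $T=M_+-iA$. Equation (9) with $s=1$ reads $q_E=\int|\psi'+T\psi|^2dx$.

Choose a $j$-dimensional $T$-invariant subspace $S$ belonging to $r_1,\dots,r_j$, and let $M_S$ and $A_S$ be the compressions of $M_+$ and $A$ to $S$. On $S$-valued functions, $q_E$ is the form of a $j$-component model with matrices $A_S$ and $B_S=2E+M_S^2+i[A_S,M_S]$. The energy $E$ lies below the threshold of this model, since $q_E\ge2(E_{\rm th}-E)\|\psi\|^2$. Its matrix $M_+$ is $M_S$, since the waves $e^{-Tx}\xi$ with $\xi\in S$ decay.

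In any model, multiplying the first equation of (7) by $\Lambda^{-1}$ and taking the trace gives $\operatorname{tr}K=0$. Therefore $\operatorname{tr}\Lambda_S=\operatorname{tr}M_S=r_1+\dots+r_j$. If this sum is less than $\kappa$, then $\Lambda_S<\kappa$, and argument (ii) provides a $j$-dimensional space on which (21) is negative. Hence, for every well,

$$r_1(E)+\dots+r_j(E)<\kappa\quad\Longrightarrow\quad E_j(V)<E. \tag{23}$$

Finally, consider a well of finite range in the Raman system with $\Delta=0$. Outside the well a bound state consists of free modes, so it has stripe tails exactly when its energy is below $E_*$. This is always so for $c\le1$. For $c>1$ we have $E_{\rm th}=(k^2-\Omega)/2$, and so $E_{\rm th}-E_*=E_L(c-1)^2$. Combining (22) with the criterion below (18) gives

$$\begin{aligned}\varepsilon\le E_L(c-1)^2(1-c^{-2})\quad&\Longrightarrow\quad\text{no bound state has stripe tails},\\ \varepsilon>E_L(c-1)^2\quad&\Longrightarrow\quad\text{the ground state has stripe tails}.\end{aligned} \tag{24}$$

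Both thresholds are optimal, by the first row of table 1.

## 5. Critical Rabi coupling with arbitrary potential well

By (22), every well has an excited state inside the ellipse (17), with $\varepsilon$ its spinless binding energy. We now show that each well has a single critical curve, and bound that curve from both sides.

Put $w=2\alpha_0$ and $\varepsilon_0=w^2/2$. The condition $\rho(\alpha_0)=1$ allows us to write

$$\Omega=(2k^2+\varepsilon_0)\sin\beta,\qquad \Delta=\varepsilon_0\cos\beta,\qquad 0\le\beta\le\pi. \tag{25}$$

The value $\varepsilon_0=0$ covers the remaining segment $\Delta=0$, $\Omega\le2k^2$. In either case, as $E\to E_{\rm th}$,

$$K\to k\sin\beta\,\sigma_y,\qquad \Lambda\to\alpha_0(1+\sin\beta\,\sigma_x+\cos\beta\,\sigma_z),$$

so (14) holds in the limit with $\rho=1$.

Write $\psi=e^{-ikx\cos\beta}(f\,l+g\,u)$. Equation (9) with $s=1$ then gives $2\langle\psi|H-E_{\rm th}|\psi\rangle=q_f+q_g-2\int V(|f|^2+|g|^2)\,dx$, where

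$$\begin{aligned}q_f&=\int|f'+2ik\sin\beta\,g|^2dx,\\ q_g&=\int\left(|g'-2ik\cos\beta\,g|^2+2\varepsilon_0|g|^2\right)dx.\end{aligned} \tag{26}$$

At fixed $\beta$ this form is nondecreasing in $\varepsilon_0$. A finite-dimensional negative subspace also stays negative under a small increase of $\varepsilon_0$. Hence there is a number $\varepsilon_c(\beta)$ such that an excited state exists exactly when $\varepsilon_0<\varepsilon_c(\beta)$. By (17) and (22), $\varepsilon_c\ge\varepsilon$. Taking $g=0$ shows that $\varepsilon_c=\infty$ if the well has two spinless levels.

For an upper bound we use a counting argument of Bargmann's type [15]. Let $w>0$ and $q=q_f+q_g$, and impose the single constraint $f(0)=0$. Then $|g(x)|^2\le q_g/2w$, and

$$f(x)=\int_0^x(f'+2ik\sin\beta\,g)\,dy-2ik\sin\beta\int_0^xg\,dy .$$

The Cauchy–Schwarz inequality gives $|f(x)|^2\le(|x|+2k^2x^2\sin^2\beta/w)\,q$.

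Suppose there are $N\ge2$ bound states below the continuum. Then there are $N-1$ constrained functions, orthonormal with respect to $q$, each with $2\int V|\psi|^2dx>1$. Bessel's inequality bounds their sums of $|f(x)|^2$ and $|g(x)|^2$ by the two constants just found. Integrating against $2V$ gives

$$N-1<2\int|x|\,V\,dx+\frac1w\int\left(1+4k^2x^2\sin^2\beta\right)V\,dx. \tag{27}$$

No excited state exists when the right side is at most 1. Therefore

$$\varepsilon\le\varepsilon_c(\beta)\le\frac12\left[\frac{\int(1+4k^2x^2\sin^2\beta)\,V\,dx}{1-2\int|x|\,V\,dx}\right]^2, \tag{28}$$

where the upper bound requires a positive denominator. The origin of $x$ may be chosen freely. The two bounds coincide for the $\delta$ well, and both tend to $V_0^2/2$ when a well of finite range is narrowed at fixed $\int V\,dx=V_0$.

At zero detuning the lower bound is strict for every other well. Take $\beta=\pi/2$ and $\varepsilon_0=\varepsilon$, and for complex $a,b$ set

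$$g=b\varphi,\qquad f=a-2ikb\int_0^x\varphi\,dy .$$

Then $q_f=0$ and $q_g=2\int V|g|^2dx$, so the whole form equals $-2\int V|f|^2dx$. Since $\int_0^x\varphi\,dy$ is strictly increasing, this is negative definite in $(a,b)$ unless $V$ is concentrated at one point.

The function $f$ is bounded, because $\varphi$ is integrable. Cutting $f$ off smoothly on a scale $L$ makes it normalizable and changes the form by an amount that vanishes as $L\to\infty$. Thus there are two bound states at $\varepsilon_0=\varepsilon$, and $\varepsilon_c(\pi/2)>\varepsilon$.

*At zero detuning, every well has a critical Rabi coupling $\Omega_c$, possibly infinite, such that an excited state exists exactly for $\Omega<\Omega_c$. Restoring units,*

$$\hbar\Omega_c\ge4E_L+\varepsilon, \tag{29}$$

*with equality if and only if the well is a single $\delta$-function.*

## 6. Summary

We have shown that the $\delta$-function well is extremal for SO-coupled atoms in one dimension. At fixed spinless binding energy its levels enclose the lowest $n$ levels of every attractive well, for any number $n$ of components and any uniform linear SO coupling and Zeeman field. For spin 1/2 the enclosing levels are explicit at arbitrary detuning, and they determine the optimal bounds on the ground level, the excited level and their splitting. The excited state of the $\delta$ well disappears on an ellipse in the plane of Rabi coupling and detuning, and no other well loses its excited state inside that ellipse. The comparison assumes a nonnegative, spin-independent well and no interactions. We do not claim that the intermediate-level criterion (23) is optimal for higher spin.
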